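\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\bi}[1]{\overset{\leftrightarrow}{#1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ol}{\overline}

\title{The extremal function for butterfly minors\\ in regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomason, sharpening the Kostochka--Thomason theorem, proved that the average degree needed to force a $K_t$-minor in a graph is $(\alpha+o(1))t\sqrt{\ln t}$, where $\alpha=0.638\ldots$. In digraphs, no bound on the minimum out- and in-degree forces even the complete digraph on three vertices as a butterfly minor. Steiner recently showed that regular digraphs behave better: large degree forces a large cylindrical wall.

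We prove that regular digraphs of large degree contain every fixed digraph as a butterfly minor, and we determine the degree required. For the complete digraph on $t$ vertices it is $(2\alpha+o(1))t\sqrt{\ln t}$, asymptotically twice the undirected value. For an arbitrary digraph $F$ on $t$ vertices it is $(\alpha\gamma(F)+o(1))t\sqrt{\ln t}$, where $\gamma(F)$ is an explicit weighting parameter. This is a directed version of the Myers--Thomason theorem.

Our second main result says that every $r$-regular digraph has a bidirected graph of minimum degree $\Omega(r)$ as a butterfly minor. In particular, degree $O(k^2)$ forces a subdivision of the cylindrical wall of order $k$, which is optimal.
\end{abstract}

\section{Introduction}

How dense must a graph be to contain a given minor? Kostochka~\cite{Ko} and Thomason~\cite{T84} independently showed that for $K_t$ the required average degree has order $t\sqrt{\ln t}$. Thomason later found the constant, which is
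$$\alpha:=\max_{0<p<1}\frac{p}{\sqrt{\ln(1/(1-p))}}=0.638\ldots$$

\begin{theorem}[Thomason 2001, \cite{T01}]\label{thm:thomason}
The average degree needed to force a $K_t$-minor in a graph is $(\alpha+o(1))t\sqrt{\ln t}$.
\end{theorem}

Myers and Thomason~\cite{MT} extended this formula to all excluded minors.

The minor relation underlying the structure theory of digraphs is the following. An arc $(u,v)$ is \emph{contractible} if $u$ has out-degree one or $v$ has in-degree one. A \emph{butterfly minor} of $D$ is a digraph obtained from $D$ by deleting vertices and arcs and contracting contractible arcs, where loops and repeated arcs are discarded. For a graph $H$, the \emph{bidirected graph} $\bi H$ has two opposite arcs in place of each edge.

Theorem~\ref{thm:thomason} has no analogue for general digraphs. Thomassen's digraphs~\cite{Th85} of arbitrarily large minimum out-degree do not contain $\bi K_3$ as a butterfly minor, and the in-degrees can be made large as well (compare \cite[Remark~1]{St}). Large out-degree does force all \emph{acyclic} digraphs, even as subdivisions: this is Mader's conjecture, recently proved by Chang, Cheng, Wang and Wei~\cite{CCWW}. Complete butterfly minors are forced by large dichromatic number; see M\'esz\'aros and Steiner~\cite{MS}.

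A digraph is \emph{$r$-regular} if all out- and in-degrees equal $r$. Steiner discovered that regularity removes the obstruction in Thomassen's construction.

\begin{theorem}[Steiner 2026, \cite{St}]\label{thm:steiner}
Every $r$-regular digraph has $\lceil 3r/22\rceil$ openly disjoint cycles through some vertex, and directed tree-width at least $\lfloor r/20\rfloor$. Consequently, there is a function $f$ such that regular digraphs of degree at least $f(k)$ contain a subdivision of the cylindrical wall of order $k$.
\end{theorem}

Chen, Wu and Chen~\cite{CWC} improved $3/22$ to $1/6$. The wall in Theorem~\ref{thm:steiner} comes from the directed grid theorem~\cite{KK}, so this approach yields only planar minors. It leaves open whether regular digraphs admit an extremal theory of minors as complete as the undirected one. We show that they do.

Let $\reg(F)$ be the least $r$ such that every $r$-regular digraph contains $F$ as a butterfly minor. By K\H{o}nig's theorem, a regular digraph has spanning regular subdigraphs of all smaller degrees, so every larger $r$ works as well. We know of no published proof that $\reg(\bi K_t)$ is finite for all $t$. The following parameter adapts that of Myers and Thomason, by giving each vertex one weight for its outgoing arcs and one for its incoming arcs.

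\begin{definition}
For a digraph $F$ on $t\ge2$ vertices, let $\gamma(F)$ be the minimum of $\frac1t\sum_{v\in V(F)}(x_v+y_v)$ over all weights $x_v,y_v\ge0$ satisfying
$$\sum_{(u,v)\in A(F)}t^{-x_uy_v}\le t.$$
\end{definition}

Taking all weights equal to one shows that $\gamma(F)\le2$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Every digraph $F$ on $t$ vertices satisfies
$$\reg(F)=(\alpha\gamma(F)+o(1))\,t\sqrt{\ln t},$$
where the term $o(1)$ tends to zero as $t\to\infty$, uniformly in $F$.
\end{theorem}

\begin{corollary}\label{cor:complete}
If $F$ is $\bi K_t$ or any tournament on $t$ vertices, then $\reg(F)=(2\alpha+o(1))t\sqrt{\ln t}$.
\end{corollary}
\begin{proof}
Fix $\theta\in(0,1)$, suppose that $\gamma(F)\le2-\theta$, and take optimal weights. At least $\theta t/4$ vertices have $x_v+y_v\le2-\theta/2$. Among these, $\Omega_\theta(t)$ have $x_v$ in a common interval of length $\theta/4$. They span $\Omega_\theta(t^2)$ arcs $(u,v)$, each with $x_u+y_v\le2-\theta/4$ and hence $x_uy_v\le(1-\theta/8)^2$. For large $t$ this violates the constraint. Thus $\gamma(F)=2-o(1)$.
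\end{proof}

Our second main result finds an undirected graph inside every regular digraph, losing only a constant factor in the degree.

\begin{theorem}\label{thm:linear}
There is an absolute constant $c_0>0$ such that every $r$-regular digraph has a butterfly minor $\bi H$, where $H$ is a graph of minimum degree at least $\lfloor c_0r\rfloor$.
\end{theorem}

The digraph $\bi K_{r+1}$ shows that the linear bound is best possible. Note that the host digraph need not have any short directed cycles. As an application we obtain the right order of the function $f$ in Theorem~\ref{thm:steiner}. Call a digraph \emph{subcubic} if its out- and in-degrees are at most two and its total degrees are at most three.

\begin{corollary}\label{cor:wall}
There is an absolute constant $C$ such that every regular digraph of degree at least $Ct$ contains a subdivision of every subcubic digraph $F$ on $t$ vertices. In particular, the least possible $f(k)$ in Theorem~\ref{thm:steiner} is $\Theta(k^2)$.
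\end{corollary}
\begin{proof}
By results of Mader~\cite{Ma} and Bollob\'as and Thomason~\cite{BT}, minimum degree $O(n+m)$ forces a subdivision of every graph with $n$ vertices and $m$ edges. Apply this inside the graph $H$ from Theorem~\ref{thm:linear} to the graph obtained by subdividing each arc of $F$ once and forgetting directions. Then $\bi H$ contains a subdivision of $F$, so $F$ is a butterfly minor of the host. A subcubic butterfly minor is always contained as a subdivision \cite[Section~2]{HKMM}. Finally, the wall of order $k$ is subcubic and has $4k^2$ vertices, and complete digraphs give the lower bound on $f(k)$.
\end{proof}

Both main results rest on a statement about random walks. For an $r$-regular digraph $D$, let $P$ be its adjacency matrix divided by $r$, and put
$$R:=\tfrac12(P+P^2),\qquad \psi(T):=\max_{u,v\in V(D)}R^T(u,v)\quad(T=1,2,\ldots).$$
Here $R^T$ is the $T$-th power of $R$.

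\begin{theorem}\label{thm:walk}
There is an absolute constant $c_0>0$ such that for every $r$-regular digraph $D$ and every integer $T\ge1$, some graph $H$ of minimum degree at least
$$\left\lfloor \frac{c_0}{T^3}\sqrt{\frac r{\psi(T)}}\right\rfloor$$
has $\bi H$ as a butterfly minor of $D$.
\end{theorem}

Since $\psi(1)\le1/r$, Theorem~\ref{thm:linear} is the case $T=1$. We also obtain a directed form of Thomassen's theorem~\cite{Th83} on minors in graphs of large girth.

\begin{corollary}
For every $t$ there is $g$ such that every $2$-regular orientation of a graph of girth at least $g$ contains $\bi K_t$ as a butterfly minor.
\end{corollary}
\begin{proof}
If the girth exceeds $4T$, then there is at most one directed walk of length at most $2T$ with given ends, so $\psi(T)\le2^{-T}$. Apply Theorem~\ref{thm:walk} with $T$ large, followed by Corollary~\ref{cor:clique} below.
\end{proof}

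\textbf{Organization and proof overview.}
Section~\ref{sec:aux} contains the lemmas, Section~\ref{sec:proofs} the proofs of Theorems~\ref{thm:walk} and~\ref{thm:main}, and Section~\ref{sec:conc} two open problems.

For Theorem~\ref{thm:walk} we choose a time scale at which the random walk has stopped spreading quickly. At this scale there are large sets $A,B$ such that the walk takes every vertex of $A$ to every vertex of $B$ with comparable probability. This part of $D$ may be acyclic. To close it up we use an idea of Steiner~\cite{St}: cuts in a regular digraph are balanced, so Menger's theorem, applied in the whole digraph, gives many disjoint paths from $B$ back to $A$. We pick some of these paths at random and attach random walks to both of their ends. The lengths of the return paths never enter the estimates. Random walks were used to build undirected minors by Krivelevich and Nenadov~\cite{KN}.

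For the upper bound in Theorem~\ref{thm:main} there are two cases. If all sets of $O(r)$ vertices expand, then Theorem~\ref{thm:walk} gives a much larger minor than we need. Otherwise some set of $O(r)$ vertices keeps almost all its arcs. We contract a few paths so that part of this set becomes robustly strongly connected, and embed $F$ there. This last embedding and the lower bound adapt the random constructions of Thomason~\cite{T01} and Myers and Thomason~\cite{MT}.

\medskip
\textbf{Notation and Terminology.}
Digraphs are finite and nonempty, and have no loops or parallel arcs unless stated otherwise. Opposite arcs are allowed. Paths and walks are directed. For vertex sets $X,Y$ of $D$, not necessarily disjoint, $\mathrm a(X,Y)$ counts the arcs from $X$ to $Y$. We write $\ol X:=V(D)\setminus X$ and $\partial X:=\mathrm a(X,\ol X)$. In a regular digraph, $\partial X=\mathrm a(\ol X,X)$.

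For a matrix $M$, let $M(X,Y)$ be the sum of its entries in $X\times Y$. Vectors are rows, and $\|\cdot\|$ is the Euclidean norm. The matrix $P$ is doubly stochastic. Multiplying by a doubly stochastic matrix increases neither the norm of a vector nor the largest entry of a nonnegative matrix. In particular, $1/|V(D)|\le\psi(T)\le1/r$.

\section{Auxiliary results}\label{sec:aux}

We begin with a standard way of describing butterfly minors. A \emph{model} of $F$ in $D$ consists of pairwise disjoint sets $I_v,O_v$ for $v\in V(F)$, an arc $e_v$ from $I_v$ to $O_v$ for each $v$, and an arc $e_{uv}$ from $O_u$ to $I_v$ for each $(u,v)\in A(F)$. For each such arc we require that the head of $e_u$ can reach the tail of $e_{uv}$ in $D[O_u]$, and that the head of $e_{uv}$ can reach the tail of $e_v$ in $D[I_v]$.

\begin{lemma}\label{lem:model}
\begin{enumerate}[(a)]
\item If $D$ has a model of $F$, then $F$ is a butterfly minor of $D$.
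\item If $F$ is a butterfly minor of $D$, then there are sets $I_v,O_v\subseteq V(D)$ for $v\in V(F)$ such that the unions $I_v\cup O_v$ are pairwise disjoint, $|I_v\cap O_v|\le1$ for all $v$, and $D$ has an arc from $O_u$ to $I_v$ for every $(u,v)\in A(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Keep only the specified arcs, an in-arborescence in each $D[I_v]$ rooted at the tail of $e_v$, and an out-arborescence in each $D[O_v]$ rooted at its head, chosen to cover the ends of the specified arcs. The kept vertices of $I_v$ have out-degree one and those of $O_v$ have in-degree one. So we can contract the arborescences and then the arcs $e_v$.

(b) For $F=D$ take $I_v=O_v=\{v\}$. Deletions preserve the statement. When an arc $(u,v)$ is contracted, give the new vertex the sets $(I_u\cup I_v,O_v)$ if $u$ has out-degree one, and $(I_u,O_u\cup O_v)$ otherwise.
\end{proof}

The branch sets of a $K_{2t}$-minor of $H$, taken in pairs, give a model of $\bi K_t$ in $\bi H$, as in \cite[Proposition~1]{MS}. Hence Theorem~\ref{thm:thomason} has the following consequence.

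\begin{corollary}\label{cor:clique}
There is a constant $C_0$ such that for all $t\ge2$ and every graph $H$ of minimum degree at least $C_0t\sqrt{\ln t}$, the digraph $\bi H$ contains $\bi K_t$ as a butterfly minor.
\end{corollary}

For the rest of this section, $D$ is an $r$-regular digraph. The next lemma is the form in which we use Steiner's argument on balanced cuts.

\begin{lemma}\label{lem:cut}
Let $M$ be a convex combination of $P,P^2,\ldots,P^j$ and let $Y\subseteq V(D)$. Then $M(Y,\ol Y)=M(\ol Y,Y)\le j\,\partial Y/r$. If every arc leaving $Y$ ends in a set $S$, then this is at most $j|S|$.
\end{lemma}
\begin{proof}
The equality holds because $M$ is doubly stochastic. Place one unit of mass on every vertex and move it according to $P$. Every vertex has mass one at all times, so mass exactly $\partial Y/r$ leaves $Y$ in each step. Finally, at most $r|S|$ arcs end in $S$.
\end{proof}

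We also need a compactness fact, familiar from spectral proofs of regularity lemmas.

\begin{lemma}\label{lem:cluster}
For all $C,\eta>0$ there is $k$ with the following property. If the squares of the entries of a real square matrix $N$ sum to at most $C$, then the unit ball can be partitioned into at most $k$ classes such that $\|xN-x'N\|\le\eta$ whenever $x,x'$ lie in the same class.
\end{lemma}
\begin{proof}
All singular values of $N$ are at most $\sqrt C$, and at most $16C/\eta^2$ of them exceed $\eta/4$. Let $E$ be the span of the left singular vectors belonging to the latter. Partition the unit ball of $E$ into boundedly many sets of diameter at most $\eta/(2\sqrt C)$, and classify $x$ by its orthogonal projection onto $E$. Within a class, $\|(x-x')N\|\le\eta/2+2\cdot\eta/4$.
\end{proof}

Our first key lemma describes $D$ at a scale where $\psi$ decays slowly.

\begin{lemma}\label{lem:pair}
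There is an absolute constant $c_1\in(0,1)$ with the following property. Suppose that $\psi(6T)\ge6^{-6}\psi(T)$, and put $w:=1/\psi(T)$ and $W:=R^T$. Then there are sets $A,B\subseteq V(D)$ such that
\begin{enumerate}[(i)]
\item $(W^3P)(a,b)\ge c_1/w$ for all $a\in A$ and $b\in B$;
\item $D$ contains at least $c_1^3w/(14T)$ vertex-disjoint paths from $B$ to $A$, where a path may consist of a single vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c:=6^{-6}$. Since $R^{6T}$ is the product of $W^5P$ and a doubly stochastic matrix, there are vertices $a_0,b_0$ with $(W^5P)(a_0,b_0)\ge c/w$. The set
$$X:=\{x:W^2(a_0,x)\ge c/(2w)\}$$
has size at most $2w/c$. Obtain $N$ from $WP$ by replacing the rows outside $X$ with zeros. Its entries are at most $1/w$ and its row sums are at most one, so its squared entries sum to at most $2/c$. Put $G:=WNW$. Entrywise, $0\le G\le W^3P\le1/w$. The columns of $W^3P$ sum to one, so
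$$(WGW)(a_0,b_0)=\sum_{x\in X}W^2(a_0,x)\,(W^3P)(x,b_0)\ge\frac cw-\frac c{2w}=\frac{c}{2w}.$$
Choose $a$ and $b$ independently from the distributions $W(a_0,\cdot)$ and $W(\cdot,b_0)$. The variable $wG(a,b)\in[0,1]$ has mean at least $c/2$. Hence it is at least $c/4$ with probability at least $c/4$.

Every row and column of $W$ has norm at most $w^{-1/2}$. Apply Lemma~\ref{lem:cluster} to $N$ with $\eta=c/8$, and classify each vertex $a$ by the vector $\sqrt w\,W(a,\cdot)$. This gives at most $k$ classes, for an absolute constant $k$. By Cauchy--Schwarz, $|G(a,b)-G(a',b)|\le c/(8w)$ for all $b$ whenever $a,a'$ share a class. For some class $A$, the event that $a\in A$ and $wG(a,b)\ge c/4$ has probability at least $c/(4k)$. Let $B$ consist of all $b$ with $wG(a,b)\ge c/4$ for some $a\in A$. Then $G\ge c/(8w)$ throughout $A\times B$. Both distributions are bounded by $1/w$, so $|A|,|B|\ge cw/(4k)$. With $c_1:=c/(8k)$ we obtain (i), as well as $|A|,|B|\ge c_1w$.

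For (ii), by Menger's theorem it suffices to bound from below the size of a set $S$ meeting all paths from $B$ to $A$. We may assume $|S|\le|B|/2$. Let $Y$ be the set of vertices reachable from $B\setminus S$ in $D-S$. Then $A\subseteq\ol Y$, and every arc leaving $Y$ ends in $S$. By (i) and Lemma~\ref{lem:cut},
$$\frac{c_1^3w}2\le|A|\,|B\setminus S|\,\frac{c_1}w\le(W^3P)(\ol Y,Y)\le(6T+1)|S|\le7T|S|.\qedhere$$
\end{proof}

Expansion of small sets makes $\psi$ decay quickly. The proof is a standard Cheeger-type argument; compare~\cite{GMT}.

\begin{lemma}\label{lem:expand}
Let $0<\varepsilon<1$ and $K\ge4$. If $\partial X\ge\varepsilon r|X|$ for all $X$ with $|X|\le Kr$, then $\psi(2j)\le4/(Kr)$, where $j:=\lceil8\varepsilon^{-2}\ln K\rceil$.
\end{lemma}
\begin{proof}
Put $Q:=(I+P)/2$ and
$$\mathcal E(f):=\frac1{2r}\sum_{(u,v)\in A(D)}(f(u)-f(v))^2=\|f\|^2-\langle f,fP\rangle.$$
Let $f$ be a probability vector with $\|f\|^2\ge4/(Kr)$, and let $g:=\max\{f-1/(Kr),0\}$. The support of $g$ has size at most $Kr$, and $\|g\|^2\ge\|f\|^2-2/(Kr)\ge\|f\|^2/2$. Integrating the hypothesis over the level sets of $g^2$ and using Cauchy--Schwarz gives
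$$2\varepsilon r\|g\|^2\le\sum_{(u,v)\in A(D)}|g(u)^2-g(v)^2|\le\sqrt{2r\mathcal E(g)}\,\sqrt{4r\|g\|^2}.$$
Thus $\mathcal E(f)\ge\mathcal E(g)\ge\varepsilon^2\|f\|^2/4$, and so $\|fQ\|^2\le\|f\|^2-\mathcal E(f)/2\le(1-\varepsilon^2/8)\|f\|^2$.

The rows of $P$ have squared norm $1/r$. It follows that the rows of $PQ^j$, and hence those of $R^j=PQ^jP^{j-1}$, have squared norm at most $4/(Kr)$. Reversing all arcs gives the same bound for the columns of $R^j$. Now apply Cauchy--Schwarz to $R^{2j}=R^jR^j$.
\end{proof}

Our second key lemma deals with a set $X$ that fails to expand. The difficulty is that $D[X]$ may still be acyclic.

\begin{lemma}\label{lem:core}
For all $0<\varepsilon\le1/100$ and $K\ge4$ there are $\delta>0$ and $L\in\mathbb N$ such that the following holds for large $r$. Suppose that $0<|X|\le Kr$ and $\partial X\le\varepsilon r|X|$. Then $D$ has a butterfly minor $D'$ with $V(D')\subseteq X$ and $D[V(D')]\subseteq D'$, together with a nonempty set $Z\subseteq V(D')$, such that
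\begin{enumerate}[(i)]
\item $\partial Z\le25\varepsilon r|Z|$, with the boundary taken in $D$;
\item for all distinct $u,v\in Z$ and every set $S$ of at most $\delta r$ vertices, $D'$ has a path from $u$ to $v$ of length at most $L$ with no inner vertex in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a reduced digraph.}
The average out-degree in $D[X]$ is at least $(1-\varepsilon)r$, so $|X|\ge r/2$. Let $P_X$ be $P$ with all entries outside $X\times X$ set to zero, and put
$$N:=\tfrac12(P_X+P_X^2),\qquad G:=P_XNP_X=\tfrac12(P_X^3+P_X^4),\qquad\eta:=\frac{\varepsilon}{4K}.$$
The squared entries of $N$ sum to at most $K$, and the rows and columns of $P_X$ have norm at most $r^{-1/2}$. Apply Lemma~\ref{lem:cluster} to $N$ and to its transpose, with error $\eta/2$, and take a common refinement. This partitions $X$ into at most $k=k(\varepsilon,K)$ classes $X_i$ such that $G$ varies by at most $\eta/r$ on each $X_i\times X_j$.

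Put $\beta:=\eta/k$ and call a class \emph{large} if it has at least $\beta r$ vertices. Define a digraph $\Gamma$ on the indices of the large classes, with loops allowed, in which $(i,j)$ is an arc if $G\ge\eta/r$ throughout $X_i\times X_j$. Give this arc the weight $G(X_i,X_j)$.

As in Lemma~\ref{lem:cut}, mass at most $\varepsilon|X|$ leaves $X$ in each step, so $G(X,X)\ge(1-4\varepsilon)|X|$. Pairs involving a small class contribute at most $2\eta r$ to this sum, and non-arcs of $\Gamma$ contribute at most $2\eta|X|^2/r$. Together this is at most $\varepsilon|X|$. Hence $\Gamma$ has a weak component $C$ whose arcs have total weight at least $(1-5\varepsilon)|Z_0|$, where $Z_0:=\bigcup_{i\in C}X_i$.

Consider a walk $x_0,\ldots,x_4$ with $x_0\in Z_0$ and $x_1\notin Z_0$, and distinguish whether $x_4\in Z_0$. This gives
\begin{equation}\label{eq:boundary}
\partial Z_0/r\le P^4(Z_0,\ol{Z_0})+P^3(\ol{Z_0},Z_0)\le2\bigl(|Z_0|-G(Z_0,Z_0)\bigr)\le10\varepsilon|Z_0|.
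\end{equation}
In particular, $|Z_0|\ge r/2$. Let $Z_0'$ be the union of the classes of $C$ that have both an outgoing and an incoming arc in $\Gamma$. The row and column sums of $G$ are at most one, so $|Z_0\setminus Z_0'|\le10\varepsilon|Z_0|$.

\emph{Step 2: making the component strongly connected.}
Put $\sigma:=\beta^2\eta/16$. We claim that if $|S|\le\sigma r$ and $i,j\in C$, then $D-S$ has a path from $X_i$ to $X_j$. Let $Y$ be the set reachable from $X_i\setminus S$ in $D-S$. By Lemma~\ref{lem:cut}, both $G(Y,\ol Y)$ and $G(\ol Y,Y)$ are at most $4\sigma r$. Suppose a class has at least $\beta r/2$ vertices in $Y$, as $X_i$ does. Then every class $X'$ adjacent to it in $\Gamma$, in either direction, satisfies
$$\frac{\beta r}2\cdot|X'\setminus Y|\cdot\frac\eta r\le4\sigma r.$$
So $|X'\setminus Y|\le\beta r/2$, and $X'$ also has at least $\beta r/2$ vertices in $Y$. The claim follows because $C$ is weakly connected.

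For $i\in C$, let $b_i$ be the in-degree of $i$ in $\Gamma$ minus its out-degree, and let $s:=\lfloor\sigma r/k^2\rfloor$. If $b_i>0$, add to $D$ a set of $sb_i$ new sources with arcs to all of $X_i$. If $b_i<0$, add $s|b_i|$ new sinks with arcs from all of $X_i$. The numbers of sources and sinks are equal, and are at most $\sigma r$. Any smaller set of vertices misses a source and a sink, and by the claim it does not separate them. Menger's theorem therefore gives a family of vertex-disjoint paths in $D$, of which $sb_i$ start in $X_i$ when $b_i>0$ and $s|b_i|$ end in $X_i$ when $b_i<0$.

Call $(i,j)$ \emph{popular} if at least $s/k^2$ of these paths go from $X_i$ to $X_j$. Let $\Gamma^+$ be $\Gamma[C]$ with the popular pairs added as arcs. Suppose no arc of $\Gamma$ leaves a nonempty proper subset $C'$ of $C$. Then some arc enters it, so $\sum_{i\in C'}b_i\ge1$. At least $s$ of the paths then go from classes in $C'$ to classes outside it, so a popular pair leaves $C'$. Thus $\Gamma^+$ is strongly connected.

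\emph{Step 3: the minor.}
Let $\rho>0$ be a small constant. For each popular pair, keep those $\lceil\rho r\rceil$ of its paths that have the fewest vertices in $X$, and call them \emph{links}. Let $J$ be the set of inner vertices of links that lie in $X$. By averaging, $|J|\le k^2\lceil\rho r\rceil\cdot Kr/(s/k^2)$. We fix $\rho=\rho(\varepsilon,K)$ so that, for large $r$, we have $\lceil\rho r\rceil\le s/k^2$ and $|J|\le\beta r/8$.

Take the union of $D[X\setminus J]$ and the links, and contract each link to a single arc. Call the resulting butterfly minor $D'$, and put $Z:=Z_0'\setminus J$. Then $|Z_0\setminus Z|\le11\varepsilon|Z_0|$. By \eqref{eq:boundary}, $\partial Z\le21\varepsilon r|Z_0|\le25\varepsilon r|Z|$, which is (i).

For (ii), put $\delta:=\min\{\rho/2,\beta/8\}$ and $L:=4(k+1)$. Since $u,v\in Z_0'$, there is a walk in $\Gamma^+$ from the class of $u$ to the class of $v$ that has at most $k+1$ steps and whose first and last steps are arcs of $\Gamma$. No two consecutive steps lie outside $\Gamma$, because a popular pair $(i,j)$ has $b_i>0>b_j$. For each step outside $\Gamma$, choose a corresponding link with both ends outside $S$. At every remaining inner position of the walk, choose a vertex of that class outside $S\cup J$.

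Each step in $\Gamma$ now has prescribed ends $a,b$, and $G(a,b)\ge\eta/r$. The walks from $a$ to $b$ that have a given inner vertex contribute at most $3/r^2$ to $G(a,b)$. Since $|S\cup J|\le\eta r/4$, some walk of length three or four from $a$ to $b$ in $D[X]$ has no inner vertex in $S\cup J$. Concatenating these walks with the contracted links gives a walk in $D'$ that contains the required path.
\end{proof}

\section{Proofs of Theorem~\ref{thm:walk} and Theorem~\ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Since $\psi\ge1/|V(D)|$, some positive integer $T$ minimizes $T^6\psi(T)$. It suffices to treat this $T$, which satisfies $\psi(6T)\ge6^{-6}\psi(T)$. Take $w,W,A,B$ from Lemma~\ref{lem:pair}, and fix a family of $s\ge c_1^3w/(14T)$ disjoint paths from $B$ to $A$. Put
$$m:=\bigl\lceil\sqrt{w/r}\,\bigr\rceil,\qquad p:=\frac{c_1}9,\qquad h:=\left\lfloor\frac{p^4s}{5760\,mT^2}\right\rfloor.$$
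As $w\ge r$, we have $1\le m^2r/w\le4$ and $mr/w\le2$. Also $h+1\ge c_2\sqrt{rw}/T^3$ for an absolute constant $c_2>0$. Set $c_0:=p^4c_2/8$. We may assume $c_0\sqrt{rw}/T^3\ge1$, since otherwise $H=K_1$ works. Then $p^4(h-1)/4\ge c_0\sqrt{rw}/T^3$, so it suffices to find $H$ of minimum degree at least $p^4(h-1)/4$.

\emph{Random units.}
A \emph{unit} consists of the following $2m+1$ \emph{pieces}.
\begin{itemize}
\item A \emph{central path}, chosen uniformly from the $s$ fixed paths. Say it goes from $b$ to $a$.
\item $m$ \emph{forward walks} starting at $a$, each made of $2T$ steps of the chain $R$.
\item $m$ \emph{backward walks} ending at $b$, each generated from $b$ by $T$ steps of the reversed chain.
\end{itemize}
Here a step of $R$ means one or two steps of the simple random walk, decided by a fair coin. Given the central path, all walks are independent. The last vertex of a forward walk has distribution $W^2(a,\cdot)$, and the first vertex of a backward walk has distribution $W(\cdot,b)$.

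Forward walks have at most $5T$ vertices and backward walks at most $3T$. Each of $a,b$ is uniform on a set of $s$ vertices, and $P$ is doubly stochastic. Hence every vertex $v$ satisfies
\begin{equation}\label{eq:load}
\Pr(v\text{ lies in the unit})\le\frac{1+8mT}s\le\frac{9mT}s.
\end{equation}
Take $2h$ independent units $U_1,U_1',\ldots,U_h,U_h'$.

\emph{Contacts.}
Let $U,U'$ be two different units from this list. A \emph{contact} from $U$ to $U'$ is a pair $(\omega,\omega')$, consisting of a forward walk of $U$ and a backward walk of $U'$, such that $D$ has an arc from the last vertex of $\omega$ to the first vertex of $\omega'$. The entries of $PW$ and $W^2P$ are at most $1/w$. Therefore:
\begin{equation}\label{eq:contact}
\parbox{0.8\textwidth}{conditional on all pieces except $\omega$, or on all pieces except $\omega'$, the pair $(\omega,\omega')$ is a contact with probability at most $r/w$.}
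\end{equation}
Condition for the moment on the central paths. Suppose that of $U$ ends at $a$ and that of $U'$ starts at $b$. The number $\nu$ of contacts from $U$ to $U'$ has mean $\mu=m^2r\,(W^3P)(a,b)\in[c_1,4]$. Pairs with no walk in common are independent, so \eqref{eq:contact} gives
$$\mathbb E\nu^2\le\mu+2\mu\,mr/w+\mu^2\le9\mu.$$
Thus $\Pr(\nu>0)\ge\mu^2/\mathbb E\nu^2\ge p$, whatever the central paths are.

We now drop the conditioning. A contact $(\omega,\omega')$ is \emph{clean} if each of its two walks is disjoint from all pieces of all units other than its own, except that $\omega$ and $\omega'$ may meet each other. The event that $\omega$ violates this condition is determined by the pieces other than $\omega'$. Since $\omega$ is independent of the other units, \eqref{eq:load} bounds the probability of this event by $5T\cdot2h\cdot9mT/s$. The same holds with $\omega$ and $\omega'$ exchanged. By \eqref{eq:contact}, the expected number of contacts from $U$ to $U'$ that are not clean is at most
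$$m^2\cdot\frac rw\cdot2\cdot\frac{90hmT^2}s\le\frac{720hmT^2}s\le\frac{p^4}8.$$

Define a graph on $\{1,\ldots,h\}$ by joining $i$ and $j$ if there are clean contacts along all four arrows of
$$U_i\to U_i'\to U_j\to U_j'\to U_i.$$
The four arrows involve different walks. So, given the central paths, they receive contacts independently, each with probability at least $p$. Hence $ij$ is an edge with probability at least $p^4-4\cdot p^4/8=p^4/2$. Fix an outcome with average degree at least $p^4(h-1)/2$, and a subgraph $H$ of minimum degree at least $p^4(h-1)/4$.

\emph{The model.}
For each clean contact $(\omega,\omega')$, retain the central paths of its two units, all of $\omega'$, and the part of $\omega$ before its first vertex on $\omega'$. If the two walks are disjoint, retain all of $\omega$. The retained part of $\omega$ is nonempty, because $\omega'$ avoids the central path on which $\omega$ starts. Its last vertex sends an arc to $\omega'$, which we call the \emph{contact arc}.

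The sets retained from different units are disjoint. Indeed, a walk in a clean contact contains an end of its own central path, so no other unit has chosen that path. By cleanness, the only other possible intersection is between the two walks of a clean contact $(\omega,\omega')$. If these meet, then $\omega$ lies in no other clean contact, and its retained part avoids $\omega'$.

Within the set retained from a unit, the head of any incoming contact arc can reach the tail of any outgoing contact arc, by way of the central path. Let $I_i$ and $O_i$ be the sets retained from $U_i$ and $U_i'$. Together with the contact arcs they form a model of $\bi H$, and Lemma~\ref{lem:model}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $\xi\in(0,1)$. All asymptotic notation refers to $t\to\infty$ and depends only on $\xi$. Write $\gamma:=\gamma(F)$, and let $D$ be $r$-regular with $r:=\lceil(\alpha\gamma+\xi)t\sqrt{\ln t}\,\rceil$. We show that $F$ is a butterfly minor of $D$ when $t$ is large.

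Choose $0<\tau\le\xi/20$ with $1/\tau\in\mathbb N$, and put $\varepsilon:=\tau^3/25$. Choose $K\ge4$ so large that $T:=2\lceil8\varepsilon^{-2}\ln K\rceil$ satisfies $c_0\sqrt K/(2T^3)\ge(C_0+1)/\xi$. If $D$ satisfies the hypothesis of Lemma~\ref{lem:expand}, then Theorem~\ref{thm:walk} gives a bidirected butterfly minor of minimum degree at least $C_0t\sqrt{\ln t}$. In that case Corollary~\ref{cor:clique} finishes the proof.

Otherwise Lemma~\ref{lem:core} provides $\delta,L,D'$ and $Z$, and it suffices to find a model of $F$ in $D'$. With $z:=|Z|$ we have $\partial Z\le\tau^3rz$, and so $(1-\tau^3)r\le z\le Kr$. Neighbors below are taken in $D$. Let $Z_1$ consist of the vertices of $Z$ with at least $r/2$ out-neighbors and at least $r/2$ in-neighbors in $Z$. Let $Z_2$ consist of the vertices of $Z_1$ with at least $(1-\tau)r$ in-neighbors in $Z_1$. Then $|Z\setminus Z_1|\le4\tau^3z$, so at most $5\tau^3rz$ arcs enter $Z_1$. It follows that $|Z_1\setminus Z_2|\le5\tau^2z$, and hence $|Z_2|\ge(1-\tau)z$.

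\emph{Step 1: sizes.}
Take weights attaining $\gamma$. Replace each weight $x$ by $\min\{1/\tau,\ \tau(\lfloor x/\tau\rfloor+1)\}$, and call the new weights $x_v,y_v$. They lie in $\{\tau,2\tau,\ldots,1/\tau\}$. Each product $x_uy_v$ either has not decreased or is at least one. Thus
\begin{equation}\label{eq:weights}
\sum_v(x_v+y_v)\le(\gamma+2\tau)t,\qquad\sum_{(u,v)\in A(F)}t^{-x_uy_v}\le2t.
\end{equation}
Put
$$p:=(1-2\tau)\frac rz,\qquad q:=1-p,\qquad\ell:=\sqrt{\frac{\ln t}{\ln(1/q)}}.$$
Then $q^{\ell^2}=1/t$. Moreover $1/(2K)\le p\le1-\tau$, so $\ell=\Theta(\sqrt{\ln t})$ and $t\ell=\Theta(r)$.

An \emph{out-set of weight $x$} will have $\lceil(1+\tau)x\ell\rceil$ vertices. We shall use one out-set of weight $x_v$ for each $v$, and $\lceil\tau^4t\rceil$ spare out-sets for each of the $\tau^{-2}$ possible weights. We shall also use an \emph{in-set} of size $\lceil y_v\ell\rceil$ for each $v$. Let $a^*$ and $b^*$ be the total sizes of the out-sets and of the in-sets. Both are at least $\tau t\ell$, and the spares have total size at most $3\tau t\ell$. The definition of $\alpha$ gives $p\ell\le\alpha\sqrt{\ln t}$. Using \eqref{eq:weights}, $\gamma\le2$ and $\tau\le\xi/20$, we obtain
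\begin{equation}\label{eq:room}
a^*+b^*\le(\gamma+8\tau)t\ell\le\frac{\alpha(\gamma+8\tau)}{(1-2\tau)(\alpha\gamma+\xi)}\,z\le(1-4\tau)z.
\end{equation}

\emph{Step 2: a random partition.}
Put the vertices of $D'$ independently into sets $Y,A_0,B_0$, with respective probabilities $\tau$, $(1-\tau)a^*/(a^*+b^*)$ and $(1-\tau)b^*/(a^*+b^*)$. Let $A:=A_0\cap Z_1$ and $B:=B_0\cap Z_2$.

Repeated use of Lemma~\ref{lem:core}(ii) gives, for each ordered pair of distinct vertices in $Z$, a list of $\lfloor\delta r/L\rfloor$ connecting paths of length at most $L$ with pairwise disjoint interiors. A single arc may be repeated in the list. By Chernoff's inequality, \eqref{eq:room} and a union bound over $O(r^2)$ events, we can fix a partition with the following properties.
\begin{enumerate}[(P1)]
\item $|A|\ge a^*$ and $|B|\ge b^*$, and every vertex of $B$ has at least $p|A|$ in-neighbors in $A$.
\item Every vertex of $Z_1$ has at least $\tau r/4$ out-neighbors and at least $\tau r/4$ in-neighbors in $Z\cap Y$.
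\item Every list contains $\Omega(r)$ paths whose interiors lie in $Y$.
\end{enumerate}

\emph{Step 3: most arcs of $F$.}
Choose all out-sets as uniformly random disjoint subsets of $A$. Call an out-set of weight $x$ \emph{good} if at most $q^{x\ell}|B|$ vertices of $B$ have no in-neighbor in it. By (P1), the expected number of such vertices is at most $q^{(1+\tau)x\ell}|B|$. By Markov's inequality, an out-set fails to be good with probability at most $q^{\tau^2\ell}=o(1)$. So in some outcome only $o(t)$ out-sets fail. Using the spares, we fix disjoint good out-sets $A_v$ of weight $x_v$ for all $v\in V(F)$.

Next choose the in-sets $B_v$ as uniformly random disjoint subsets of $B$. Call $(u,v)\in A(F)$ \emph{missing} if $D$ has no arc from $A_u$ to $B_v$. This happens with probability at most $(q^{x_u\ell})^{y_v\ell}=t^{-x_uy_v}$. By \eqref{eq:weights}, we can fix the in-sets so that at most $2t$ arcs are missing.

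\emph{Step 4: connections.}
For each $v$ we choose \emph{in-connectors} and \emph{out-connectors} in $Z\cap Y$, all distinct over all $v$. Every vertex of $B_v$ is to have an out-neighbor among the in-connectors of $v$, and every vertex of $A_v$ an in-neighbor among its out-connectors. We choose them greedily. As long as fewer than $\tau r/8$ vertices have been used, (P2) and averaging give an unused vertex serving at least a $\tau/(8K)$ fraction of the unserved vertices of the current set. So each set needs $O(\log\ell)$ connectors. The total is $O(t\log\ell)=o(r)$, and the process succeeds.

Order the connectors of each $v$, with the in-connectors first. We require a path from each connector to the next one. For every missing arc $(u,v)$, we also require a path from the last connector of $u$ to the first connector of $v$. These are $o(r)$ paths in all. By (P3) we can choose them greedily in $D'$, of length at most $L$, so that their interiors lie in $Y$, are pairwise disjoint and avoid all connectors. In particular, the connectors of $v$ now lie in order on a path $Q_v$.

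Let $I_v$ consist of $B_v$ and the part of $Q_v$ up to and including its last in-connector. Let $O_v$ consist of $A_v$, the rest of $Q_v$, and the interiors of the paths for the missing arcs with tail $v$. Let $e_v$ be the arc of $Q_v$ that leaves $I_v$. Let $e_{uv}$ be the last arc of the path for $(u,v)$ if $(u,v)$ is missing, and an arc from $A_u$ to $B_v$ otherwise. This is a model of $F$ in $D'$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\xi\in(0,1)$ and write $\gamma:=\gamma(F)$. We show that $\reg(F)\ge(\alpha\gamma-2\xi)t\sqrt{\ln t}$ when $t$ is large in terms of $\xi$. We may assume $\alpha\gamma\ge2\xi$. Let $p$ attain the maximum defining $\alpha$, and put
$$q:=1-p,\quad\ell:=\sqrt{\frac{\ln t}{\ln(1/q)}},\quad n:=\lfloor(\gamma-\xi)t\ell\rfloor,\quad r:=\lfloor(\alpha\gamma-\xi)t\sqrt{\ln t}\rfloor.$$
Let $D$ be the random digraph on $n$ vertices in which each arc is present independently with probability $p$. It suffices to show that, with high probability, $D$ has no butterfly minor $F$ and has a spanning $r$-regular subdigraph.

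Fix sets $I_v,O_v$ with pairwise disjoint unions and $|I_v\cap O_v|\le1$. Their sizes sum to at most $n+t$. With $\tau:=\xi/4$, the weights $x_v:=|O_v|/\ell+\tau$ and $y_v:=|I_v|/\ell+\tau$ therefore sum to less than $\gamma t$. By the definition of $\gamma$,
$$\sum_{(u,v)\in A(F)}q^{|O_u||I_v|}\ge t^{\tau^2}\sum_{(u,v)\in A(F)}t^{-x_uy_v}>t^{1+\tau^2}.$$
The sets $O_u\times I_v$ for $(u,v)\in A(F)$ are pairwise disjoint. So the probability that each of them contains an arc is at most $\exp(-t^{1+\tau^2})$. There are at most $(3t+1)^n=\exp(O(t\ln^{3/2}t))$ choices of the sets. By Lemma~\ref{lem:model}(b), with high probability $F$ is not a butterfly minor of $D$.

By the max-flow min-cut theorem, $D$ has a spanning $r$-regular subdigraph if
\begin{equation}\label{eq:factor}
\mathrm a(X,Y)\ge r(|X|+|Y|-n)\qquad\text{for all }X,Y\subseteq V(D).
\end{equation}
Since $p\ell=\alpha\sqrt{\ln t}$ and $\alpha<1$, we have $r\le(p-2\theta)n$ for some $\theta=\theta(\xi)>0$. By Chernoff's inequality, with high probability all out- and in-degrees are at least $(p-\theta)n$, and $\mathrm a(X,Y)\ge(p-\theta)|X||Y|$ whenever $|X|,|Y|\ge\theta n$. For such large sets, \eqref{eq:factor} follows from $|X||Y|\ge n(|X|+|Y|-n)$. If $|X|<\theta n$ and $|X|+|Y|>n$, then $|\ol Y|<\theta n$. In that case $\mathrm a(X,Y)\ge(p-2\theta)n|X|\ge r|X|$, which again gives \eqref{eq:factor}. The case $|Y|<\theta n$ is symmetric.
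\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem~\ref{thm:main} determines $\reg(F)$ asymptotically whenever $\gamma(F)$ is bounded away from zero. For sparse $F$ the error term dominates, as it does in the undirected case, and Theorem~\ref{thm:linear} gives better bounds. Our constant $c_0$ is very small. In particular, our results do not improve the known constants for openly disjoint cycles or directed tree-width, and Steiner's problems on their optimal values are not settled here.

\begin{problem}
Determine the largest $c$ such that every $r$-regular digraph has a bidirected graph of minimum degree at least $(c-o(1))r$ as a butterfly minor.
\end{problem}

Regularity gave us both a uniform stationary distribution and balanced cuts. High connectivity guarantees neither, but it does provide return paths.

\begin{problem}
Does strong connectivity $O(t\sqrt{\log t})$ force $\bi K_t$ as a butterfly minor?
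\end{problem}

\begin{thebibliography}{99}
\small
\bibitem{BT} B.~Bollob\'as and A.~Thomason. Highly linked graphs. \emph{Combinatorica} 16 (1996), 313--320.
\bibitem{CCWW} Y.~Chang, Y.~Cheng, Z.~Wang and S.~Wei. A proof of Mader's subdivision conjecture. arXiv:2612.22664, 2026.
\bibitem{CWC} B.~Chen, W.~Wu and M.~Chen. New results on openly disjoint cycles in regular digraphs. arXiv:2610.41372, 2026.
\bibitem{GMT} S.~Goel, R.~Montenegro and P.~Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11 (2006), 1--26.
\bibitem{HKMM} M.~Hatzel, S.~Kreutzer, M.~G.~Milani and I.~Muzi. Cycles of well-linked sets II: an elementary bound for the directed grid theorem. arXiv:2602.11716, 2026.
\bibitem{KK} K.~Kawarabayashi and S.~Kreutzer. The directed grid theorem. \emph{Proc. STOC 2015}, 655--664.
\bibitem{Ko} A.~V.~Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4 (1984), 307--316.
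\bibitem{KN} M.~Krivelevich and R.~Nenadov. Complete minors in graphs without sparse cuts. arXiv:1812.01961, 2018.
\bibitem{Ma} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.
\bibitem{MS} T.~M\'esz\'aros and R.~Steiner. Complete minors in digraphs with given dichromatic number. arXiv:2101.04590, 2021.
\bibitem{MT} J.~S.~Myers and A.~Thomason. The extremal function for noncomplete minors. \emph{Combinatorica} 25 (2005), 725--753.
\bibitem{St} R.~Steiner. Openly disjoint cycles and directed tree-width of regular digraphs. arXiv:2604.13700, 2026.
\bibitem{T84} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.
\bibitem{T01} A.~Thomason. The extremal function for complete minors. \emph{J. Combin. Theory Ser. B} 81 (2001), 318--338.
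\bibitem{Th83} C.~Thomassen. Girth in graphs. \emph{J. Combin. Theory Ser. B} 35 (1983), 129--141.
\bibitem{Th85} C.~Thomassen. Even cycles in directed graphs. \emph{European J. Combin.} 6 (1985), 85--89.
\end{thebibliography}

\end{document}
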